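\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Conformal extents and definite slopes]{Conformal extents and a characterization of definite slopes for holomorphic semigroups in the unit disk}
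\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of the planar domain, for the trajectories of a non-elliptic semigroup in the unit disk to reach the Denjoy--Wolff point with a definite slope. The condition is that the ratio of two quantities, one depending only on the left half of the domain and the other only on the right half, has a limit. The criterion has a quantitative form of sharp order. We also prove that the convergence is orthogonal exactly when the planar domain is asymptotically symmetric in the Euclidean sense. The theorem of Contreras, D\'{\i}az-Madrigal and Gumenyuk on angular extents is extended, with a converse, to slowly varying extents; in particular, we find the whole slope set for convex planar domains. Examples show that angular extents and boundary distances cannot decide the problem in general.
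\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\varphi_t)_{t\ge0}$ be a continuous one-parameter semigroup of holomorphic self-maps of the unit disk~$\D$. We always assume that it is \textsl{non-elliptic}, i.e., that the maps $\varphi_t$ have no common fixed point in~$\D$. Then all trajectories $t\mapsto\varphi_t(z)$ tend, as $t\to+\infty$, to the same point $\tau\in\partial\D$, the \textsl{Denjoy--Wolff point}. The standard facts about semigroups that we use can be found in~\cite{BCD}.

\begin{definition}
The \textsl{slope set} $\mathrm{Slope}[t\mapsto\varphi_t(z),\tau]$ consists of all limit points of $\Arg(1-\overline\tau\varphi_t(z))$ as $t\to+\infty$. It is a closed subinterval of $[-\pi/2,\pi/2]$. If it is a single point, the trajectory is said to have a \textsl{definite slope}; if it is $\{0\}$, the convergence is called \textsl{orthogonal}.
\end{definition}

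There is a univalent function $h:\D\to\C$, the \textsl{Koenigs function}, unique up to an additive constant, such that
\[
h(\varphi_t(z))=h(z)+it,\qquad z\in\D,\ t\ge0.
\]
The \textsl{planar domain} $\Omega:=h(\D)$ is \textsl{starlike at infinity}: $\Omega+it\subset\Omega$ for $t\ge0$. Every domain $\Omega\neq\C$ with this property arises from a semigroup. The slope problem asks how to read off the slope set from the shape of~$\Omega$ and, first of all, how to recognize that the slope is definite.

If $\Omega$ lies in a vertical half-plane, that is, if the semigroup is hyperbolic or parabolic of positive hyperbolic step, every trajectory has a definite slope \cite[Sect.\,17.4, 17.5]{BCD}. In the remaining case, that of \textsl{zero hyperbolic step}, the slope set is the same for all trajectories \cite[Theorem~2.9]{CD}, and it can be a non-degenerate interval \cite{Bet,CDG15,Kel}. Hence nothing is lost by the following normalization.

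\begin{definition}\label{DF_norm}
A domain $\Omega$ starlike at infinity is \textsl{normalized} if $\Omega\cap i\R=\{it:t>0\}$. For a semigroup whose planar domain $\Omega=h(\D)$ is normalized, we put
\[
I(\Omega):=\mathrm{Slope}\big[t\mapsto\varphi_t(h^{-1}(i)),\tau\big].
\]
\end{definition}

Unless $(\varphi_t)$ consists of automorphisms, some vertical line meets $\Omega$ in a half-line, and any such half-line can be moved to $\{it:t>0\}$ by adding a constant to~$h$. In the case of zero hyperbolic step, $I(\Omega)$ is the slope set of \emph{every} trajectory.

Betsakos~\cite{Bet} expressed the slope by means of harmonic measure in~$\Omega$ (see also~\cite{Kel}) and deduced orthogonal convergence when $\partial\Omega$ lies in a vertical half-strip. Bracci, Contreras, D\'{\i}az-Madrigal and Gaussier~\cite{BCDG} characterized orthogonal convergence, and Zarvalis~\cite{Zar} convergence by a given set of angles, through the hyperbolic geometry of an auxiliary domain containing~$\Omega$. These are comparison principles: they give an answer once a suitable domain with known geodesics has been found. As for Euclidean conditions, Bracci, Contreras, D\'{\i}az-Madrigal, Gaussier and Zimmer~\cite{BCDGZ} characterized non-tangential convergence, and the two slopes $\pm\pi/2$, by the \textsl{boundary distance functions}. For a normalized domain these are
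\[
\delta^\pm(t):=\min\{|w-it|:\ w\notin\Omega,\ \pm\Re w\ge0\}.
\]
Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG} introduced the \textsl{angular extents}
\[
\alpha^\pm(t):=\min\{\phi\in(0,\pi]:\ ite^{\mp i\phi}\notin\Omega\}
\]
and found the following sufficient condition for a definite slope. (They allow more general base points than the origin, and show that the limits below do not depend on this choice.)

\begin{theorem}[{\cite[Sect.\,5]{CDG}}]\label{TH_CDG}
If $\alpha^-(t)\to a^->0$ and $\alpha^+(t)\to a^+>0$ as $t\to+\infty$, then $I(\Omega)=\big\{\frac\pi2\frac{a^--a^+}{a^-+a^+}\big\}$.
\end{theorem}

The general problem of recognizing definite slopes is listed as open in~\cite{CDG}. Here we give a criterion that needs no assumption on~$\Omega$. We double each half of $\Omega$ by reflection in the imaginary axis and measure the conformal radii at~$it$ of the two symmetric domains so obtained. This yields two \textsl{conformal extents} $\kappa^\pm(t)$, which agree with $\alpha^\pm(t)$ for sectors. Our main result, Theorem~\ref{TH_main}, shows that for every $\theta\in[-\pi/2,\pi/2]$,
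\[
I(\Omega)=\{\theta\}\quad\Longleftrightarrow\quad
\frac\pi2\,\frac{\kappa^-(t)-\kappa^+(t)}{\kappa^-(t)+\kappa^+(t)}\to\theta\ \text{ as }t\to+\infty.
\]
More precisely, the cluster set $J$ of the function on the right always contains $I=I(\Omega)$, and its length is $O\big(|I|\log(1/|I|)\big)$ for small~$|I|$. This order is sharp.

In two situations we obtain criteria in elementary Euclidean terms. First, the convergence is orthogonal if and only if $\Omega$ is asymptotically equal to its mirror image (Theorem~\ref{TH_mirror}). Second, if one of the angular extents varies slowly, then the slope is definite if and only if $\alpha^-/\alpha^+$ has a limit; if both do, they determine the whole slope set (Theorem~\ref{TH_slow}). The extents may oscillate or tend to zero here, so this result contains Theorem~\ref{TH_CDG} and also covers convex domains. For an arbitrary domain and $\theta\neq0,\pm\pi/2$, our criterion is less elementary, since it involves a conformal radius or, equivalently, a transfinite diameter. Remark~\ref{RM_universal} and Example~\ref{EX_same} explain why. In particular, two domains can have identical functions $\alpha^\pm$ and $\delta^\pm$ while the slope is definite for only one of them.

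Some of the tools are borrowed. The description of the slope by a harmonic function goes back to~\cite{Bet}, and the use of kernels of rescaled domains in this problem is taken from~\cite{CDG}. Cutting a domain along a line and doubling the pieces is the simplest case of Dubinin's separating transformation~\cite{Dub}. Theorem~\ref{TH_slow}\,(B) is in the spirit of Warschawski's asymptotics for conformal maps of strips~\cite{War}.

The paper is organized as follows. Section~\ref{S_kernel} relates conformal radii to a Euclidean notion of asymptotic equality of domains. The conformal extents are introduced in Section~\ref{S_conf} and compared with $\alpha^\pm$ and $\delta^\pm$ in Section~\ref{S_comp}. The main results are proved in Section~\ref{S_main}, and Section~\ref{S_ex} contains the examples.

\section{Conformal radius and kernel convergence}\label{S_kernel}

Let $D\neq\C$ be a simply connected domain and $w\in D$. By the \textsl{Riemann map of $D$ at~$w$} we mean the conformal map $f$ of $\D$ onto $D$ with $f(0)=w$ and $f'(0)>0$. The \textsl{conformal radius} $R(D,w):=f'(0)$ increases strictly with~$D$, and by Koebe's theorem
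\begin{equation}\label{EQ_Koebe}
\dist(w,\partial D)\le R(D,w)\le4\dist(w,\partial D).
\end{equation}
For the strip $V_\lambda:=\{\zeta:|\Re\zeta|<\lambda\}$ we have $R(V_\lambda,iy)=4\lambda/\pi$, $y\in\R$. We write $D^*:=\{-\overline w:w\in D\}$ and call $D$ \textsl{symmetric} if $D^*=D$.

Let $D_n$ and $D$ be simply connected domains, different from~$\C$ and containing~$w$. We write $D_n\to D$ (with respect to~$w$) if every compact subset of $D$ lies in $D_n$ for large~$n$ and every point of $\partial D$ is a limit of points $w_n\notin D_n$. By Carath\'eodory's kernel theorem \cite[Sect.\,1.4]{Pom}, this is equivalent to locally uniform convergence of the Riemann maps at~$w$. In that case the inverse maps converge locally uniformly in~$D$, and hence $R(D_n,\cdot)\to R(D,\cdot)$ in~$D$.

\begin{lemma}\label{LM_unique}
A symmetric simply connected domain $D\neq\C$ containing $0$ is determined by the values $R(D,iy)$ for real $y$ in any neighbourhood of~$0$.
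\end{lemma}

\begin{proof}
Let $f$ be the Riemann map of $D$ at~$0$. By symmetry, $f^{-1}(iy)=ia(y)$ for small~$y$, where $a$ is real, $a(0)=0$ and $a'>0$. Since $R(D,iy)=(1-a(y)^2)/a'(y)$, we have $a(y)=\tanh\int_0^y ds/R(D,is)$. By the identity theorem, this determines~$f$.
\end{proof}

For a normalized domain $A$ and $t>0$, let $f_{A,t}$ be the Riemann map of $A$ at~$it$, and put
\[
d_A(t):=\dist(it,\partial A)\le t,\qquad R_A(t):=R(A,it),\qquad g_{A,t}:=\frac{f_{A,t}-it}{R_A(t)}.
\]
The functions $g_{A,t}$ belong to the compact class of univalent $g:\D\to\C$ with $g(0)=0$, $g'(0)=1$.

\begin{definition}\label{DF_core}
For $\eps\in(0,1)$, the \textsl{$\eps$-core} $A(t,\eps)$ is the connected component containing $it$ of the set
\[
\big\{w\in A:\ |w-it|<d_A(t)/\eps,\ \ \dist(w,\partial A)>\eps\,d_A(t)\big\}.
\]
Two normalized domains $A$ and $B$ are \textsl{asymptotically equal}, written $A\sim B$, if for every $\eps\in(0,1)$ we have $A(t,\eps)\subset B$ and $B(t,\eps)\subset A$ for all sufficiently large~$t$.
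\end{definition}

\begin{proposition}\label{PR_equal}
For normalized domains $A$ and $B$, the following are equivalent:
\begin{itemize}
\item[(i)] $A\sim B$;
\item[(ii)] $R_A(t)/R_B(t)\to1$ and $g_{A,t}-g_{B,t}\to0$ locally uniformly in~$\D$ as $t\to+\infty$.
\end{itemize}
If $A$ and $B$ are symmetric, these conditions are also equivalent to
\begin{itemize}
\item[(iii)] $R_A(t)/R_B(t)\to1$ as $t\to+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We first compare the cores with hyperbolic disks. Write $d:=d_A(t)$. By~\eqref{EQ_Koebe} and Koebe's distortion theorem, for $|z|<r<1$,
\[
|f_{A,t}(z)-it|<\frac{4d}{(1-r)^2},\qquad
\dist(f_{A,t}(z),\partial A)\ge\tfrac14(1-|z|^2)|f_{A,t}'(z)|>\frac{(1-r)^2d}{16}.
\]
Hence
\begin{equation}\label{EQ_core1}
f_{A,t}(r\D)\subset A\big(t,(1-r)^2/16\big).
\end{equation}
Conversely, take a grid of closed squares of side $\eps d/4$ and keep those that meet $A(t,\eps)$. Their union is connected, and their number is bounded in terms of~$\eps$. Each of them lies in a disk of radius $\eps d/2$ whose concentric double lies in~$A$, so its hyperbolic diameter in $A$ is bounded by an absolute constant. Therefore, for some $r(\eps)<1$ depending only on~$\eps$,
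\begin{equation}\label{EQ_core2}
A(t,\eps)\subset f_{A,t}\big(r(\eps)\D\big).
\end{equation}

By compactness, it suffices to verify each implication along sequences $t_n\to+\infty$ for which $g_{A,t_n}$ and $g_{B,t_n}$ converge, say to $g$ and $\tilde g$.

\smallskip\noindent\textit{Proof of (i)~$\Rightarrow$~(ii).}
By~\eqref{EQ_core1}, for every $r<1$ the function $\psi_n:=f_{B,t_n}^{-1}\circ f_{A,t_n}$ maps $r\D$ into $\D$ when $n$ is large. The Schwarz lemma gives $rR_A(t_n)\le R_B(t_n)$. Interchanging $A$ and~$B$, we see that $\psi_n'(0)=R_A(t_n)/R_B(t_n)\to1$. By the equality case of the Schwarz lemma, $\psi_n$ tends to the identity. Thus $g=\tilde g$.

\smallskip\noindent\textit{Proof of (ii)~$\Rightarrow$~(i).}
We have $(B-it_n)/R_A(t_n)\to g(\D)$ with respect to~$0$. For fixed $r<1$ and large~$n$, the sets $g_{A,t_n}(r\D)$ lie in one compact subset of $g(\D)$. Hence $f_{A,t_n}(r\D)\subset B$ for large~$n$, and \eqref{EQ_core2} applies. The other inclusion follows in the same way.

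\smallskip\noindent\textit{Proof of (iii)~$\Rightarrow$~(ii).}
The rescaled domains $(A-it_n)/R_A(t_n)$ and $(B-it_n)/R_A(t_n)$ tend to the symmetric domains $g(\D)$ and $\tilde g(\D)$. If $|y|<1/8$, then $t_n+yR_A(t_n)\ge t_n/2\to+\infty$. So (iii) gives $R(g(\D),iy)=R(\tilde g(\D),iy)$, and $g=\tilde g$ by Lemma~\ref{LM_unique}.
\end{proof}

\section{Conformal extent functions for domains starlike at infinity}\label{S_conf}

Let $\Omega$ be a normalized domain. Its halves and their doubles are
\[
\Omega^\pm:=\{w\in\Omega:\pm\Re w>0\},\qquad \Sigma^\pm:=\{x+iy:\ \pm|x|+iy\in\Omega\}.
\]
The sets $\Sigma^\pm$ are symmetric normalized domains. Conversely, any two symmetric normalized domains $A$ and $B$ occur as $\Sigma^-$ and $\Sigma^+$, namely for
\[
[A\,|\,B]:=\{w\in A:\Re w\le0\}\cup\{w\in B:\Re w\ge0\}.
\]

\begin{definition}
The \textsl{left} and \textsl{right conformal extents} of $\Omega$ are the functions $\kappa^-$ and $\kappa^+$ given by
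\[
\kappa^\pm(t):=\frac{\pi}{4t}\,R^\pm(t),\qquad R^\pm(t):=R(\Sigma^\pm,it),\qquad t>0.
\]
We also put
\[
\Theta(t):=\frac\pi2\,\frac{\kappa^-(t)-\kappa^+(t)}{\kappa^-(t)+\kappa^+(t)}.
\]
\end{definition}

These functions are continuous, and $0<\kappa^\pm\le\pi$ by~\eqref{EQ_Koebe}. For the sector $\{ite^{-i\phi}:t>0,\ -a^-<\phi<a^+\}$ one has $\kappa^\pm\equiv a^\pm$.

\begin{remark}
The conformal extents can be written in terms of Euclidean distances alone. Indeed, $1/R^\pm(t)$ is the logarithmic capacity of $\{0\}\cup\{1/(w-it):w\notin\Sigma^\pm\}$, so by the Fekete--Szeg\H{o} theorem \cite[Sect.\,5.5]{Ran},
\[
R^\pm(t)=\lim_{n\to\infty}\ \inf_{w_1,\dots,w_n\notin\Sigma^\pm}\ \prod_{j<k}\left(\frac{|w_j-it|\,|w_k-it|}{|w_j-w_k|}\right)^{\frac{2}{n(n-1)}}.
\]
\end{remark}

Let $S:=V_{\pi/2}$ and $S^\pm:=\{\zeta\in S:\pm\Re\zeta>0\}$. If $A$ is normalized, the preimage of the ray $\{it:t>0\}$ under a Riemann map is a crosscut of $\D$ with distinct endpoints \cite[Proposition~2.14]{Pom}. Hence there is a unique conformal map $F_A$ of $A$ onto $S$ with
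\[
\Im F_A(i)=0,\qquad \lim_{t\to0^+}\Im F_A(it)=-\infty,\qquad\lim_{t\to+\infty}\Im F_A(it)=+\infty.
\]
If $A$ is symmetric, uniqueness gives $F_A(-\overline w)=-\overline{F_A(w)}$. In that case $F_A$ maps the ray onto $i\R$, and
\begin{equation}\label{EQ_Fprime}
F_A'(it)=2/R_A(t).
\end{equation}
From now on we use the harmonic functions
\[
u:=\Re F_\Omega\ \text{ in }\Omega,\qquad u^\pm:=\Re F_{\Sigma^\pm}\ \text{ in }\Sigma^\pm.
\]

\begin{lemma}\label{LM_slope}
If a semigroup has the normalized planar domain $\Omega=h(\D)$, then $\Arg\big(1-\overline\tau h^{-1}(it)\big)-u(it)\to0$ as $t\to+\infty$. In particular, $I(\Omega)$ is the cluster set of $u(it)$.
\end{lemma}

\begin{proof}
The function $M:=\exp(iF_\Omega\circ h)$ is a M\"obius map of $\D$ onto the right half-plane, and $\Arg M=u\circ h$. Since $h^{-1}(it)\to\tau$, we have $M(\tau)=0$. Hence $M(z)/(1-\overline\tau z)$ has a positive limit as $z\to\tau$.
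\end{proof}

The next proposition links the slope to the two halves of the domain. We write $\partial_x$ for the derivative in the horizontal direction.

\begin{proposition}\label{PR_jump}
For $c\in[-\pi/2,\pi/2]$, define
\[
W_c^\pm:=u-c-\Big(1\mp\frac{2c}\pi\Big)u^\pm\qquad\text{in }\Omega\cap\Sigma^\pm.
\]
These functions are harmonic, $|W^\pm_c|\le2\pi$, and the following assertions hold.
\begin{itemize}
\item[(A)] $W_c^\pm(w)\to0$ if $w\in\Omega^\pm$ and one of the points $F_\Omega(w)$, $F_{\Sigma^\pm}(w)$ tends to a finite point of the line $\Re\zeta=\pm\pi/2$.
\item[(B)] For all $t>0$ we have $W^+_c(it)=W^-_c(it)=u(it)-c$ and
\begin{equation}\label{EQ_jump}
\partial_xW_c^+(it)-\partial_xW_c^-(it)=\frac4\pi\Big(\frac1{R^-(t)}+\frac1{R^+(t)}\Big)\big(c-\Theta(t)\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The bound is clear, because $|u|,|u^\pm|<\pi/2$.

\smallskip\noindent\textit{Proof of (A).}
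Add the two ends $\pm i\infty$ to $\overline S$ and identify the result with $\overline\D$ by a conformal map. The curve $\Gamma:=\{F_\Omega(it):t>0\}$ is a crosscut from $-i\infty$ to $+i\infty$. Since $F_\Omega$ preserves orientation, $F_\Omega(\Omega^+)$ is the Jordan domain bounded by $\Gamma$ and the right edge of~$S$. By Carath\'eodory's extension theorem, the conformal map $F_{\Sigma^+}\circ F_\Omega^{-1}$ of this domain onto $S^+$ extends to a homeomorphism of the closures. It takes $\Gamma$ onto $i\R$ and fixes both ends, so it takes the right edge onto itself. Thus in the situation of~(A) both $u(w)$ and $u^+(w)$ tend to $\pi/2$, and $W_c^+(w)\to0$. The left half is treated in the same way.

\smallskip\noindent\textit{Proof of (B).}
We have $u^\pm(it)=0$, and $\partial_xu^\pm(it)=2/R^\pm(t)$ by~\eqref{EQ_Fprime}. Therefore the left-hand side of~\eqref{EQ_jump} equals
\[
2\Big(\frac1{R^-}-\frac1{R^+}\Big)+\frac{4c}\pi\Big(\frac1{R^-}+\frac1{R^+}\Big)
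=\frac4\pi\Big(\frac1{R^-}+\frac1{R^+}\Big)\Big(c-\frac\pi2\,\frac{R^--R^+}{R^-+R^+}\Big).\qedhere
\]
\end{proof}

We shall also need a way to narrow a symmetric normalized domain~$A$. For $q\in(0,1]$, put
\[
A_q:=\{w\in A:\ |\Re F_A(w)|<q\pi/2\}.
\]

\begin{lemma}\label{LM_narrow}
The set $A_q$ is a symmetric normalized domain, and $R_{A_q}(t)=qR_A(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
The hyperbolic distance in $A$ from $w$ to the ray $\{it:t>0\}$ is a strictly increasing function of $|\Re F_A(w)|$. For $s\ge0$, the translation $w\mapsto w+is$ maps $A$ into itself and the ray into itself. By the Schwarz--Pick lemma it does not increase this distance. Hence $A_q$ is starlike at infinity. The rest follows from $F_{A_q}=F_A/q$ and~\eqref{EQ_Fprime}.
\end{proof}

\section{Comparison with angular extents and boundary distance functions}\label{S_comp}

Since $\delta^\pm(t)=\dist(it,\partial\Sigma^\pm)$, inequality~\eqref{EQ_Koebe} gives
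\begin{equation}\label{EQ_delta}
\delta^\pm(t)\le R^\pm(t)\le4\delta^\pm(t).
\end{equation}
The comparison with the angular extents is asymptotically exact, but it requires some regularity.

\begin{definition}
A bounded function $m:(0,+\infty)\to(0,+\infty)$ \textsl{varies slowly} if, as $t\to+\infty$,
\[
m\big(te^{y\,m(t)}\big)/m(t)\to1\qquad\text{locally uniformly in }y\in\R.
\]
\end{definition}

In other words, $s\mapsto m(e^s)$ is self-neglecting; see \cite[Sect.\,2.11]{BGT}. A bounded positive function varies slowly if it has a positive limit, or if it is asymptotic to $ct^{-k}$ with $c,k>0$.

The map $E(\zeta):=ie^{-i\zeta}$ takes $V_\pi$ conformally onto $\C\setminus\{-it:t\ge0\}$. Given $t_n\to+\infty$ and a bounded sequence $m_n>0$, put
\begin{equation}\label{EQ_Ln}
L_n(\zeta):=t_nE(m_n\zeta),\quad \zeta\in V_{\pi/m_n},\qquad G_n^\pm:=L_n^{-1}(\Sigma^\pm),\qquad a_n^\pm(y):=\frac{\alpha^\pm(t_ne^{m_ny})}{m_n}.
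\end{equation}
The symmetric domain $G_n^\pm$ contains each horizontal segment $\{x+iy:|x|<a_n^\pm(y)\}$, but not its endpoints. Consequently, for $0<\lambda<\infty$,
\begin{equation}\label{EQ_strip}
a_n^\pm\to\lambda\ \text{ locally uniformly}\quad\Longrightarrow\quad G_n^\pm\to V_\lambda\ \text{ with respect to }0.
\end{equation}
Moreover, by the transformation rule for the conformal radius,
\begin{equation}\label{EQ_RGn}
R(G_n^\pm,iy)=\frac4\pi\,\frac{\kappa^\pm(t_ne^{m_ny})}{m_n}.
\end{equation}

\begin{proposition}\label{PR_slow}
Let $\Omega$ be a normalized domain, let $m$ vary slowly and let $\lambda\in[0,+\infty]$. Then, as $t\to+\infty$, $\alpha^+(t)/m(t)\to\lambda$ if and only if $\kappa^+(t)/m(t)\to\lambda$. The same holds for $\alpha^-$ and~$\kappa^-$.
\end{proposition}

\begin{proof}
We treat the right half and omit the superscript. Take any $t_n\to+\infty$ and use~\eqref{EQ_Ln} with $m_n:=m(t_n)$. We may pass to subsequences freely, so assume that $m_n\to\mu\ge0$. By~\eqref{EQ_Koebe},
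\begin{equation}\label{EQ_Ra}
R(G_n,0)\le4a_n(0).
\end{equation}

Suppose that $\alpha/m\to\lambda$. Then $a_n\to\lambda$ locally uniformly, and by~\eqref{EQ_RGn} we must show that $R(G_n,0)\to4\lambda/\pi$. For $0<\lambda<\infty$ this follows from~\eqref{EQ_strip}, and for $\lambda=0$ from~\eqref{EQ_Ra}. For $\lambda=\infty$ it holds because $G_n$ eventually contains any given disk.

Suppose now that $\kappa/m\to\lambda$. Then $R(G_n,iy)\to4\lambda/\pi$ for every $y\in\R$, and we must show that $a_n(0)\to\lambda$. For $\lambda=\infty$ use~\eqref{EQ_Ra}. If $0<\lambda<\infty$, a subsequence of $(G_n)$ converges to a symmetric domain, which is $V_\lambda$ by Lemma~\ref{LM_unique}. Hence $\liminf a_n(0)\ge\lambda$, and for every $s\in\R$ there are points
\[
\zeta_n=x_n+iy_n\notin G_n,\qquad x_n\ge0,\qquad\zeta_n\to\lambda+is.
\]
By~\eqref{EQ_Koebe} and symmetry, both statements are also true for $\lambda=0$.

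It remains to prove that $\limsup a_n(0)\le\lambda$. As in \cite[Sect.\,3]{CDG}, we use vertical rays to pass from one circle to a nearby one. Put $\beta:=\lambda\mu=\lim\kappa(t_n)\in[0,\pi]$. If $\beta=\pi$, then $a_n(0)\le\pi/m_n\to\lambda$. If $\beta<\pi$, then for large $n$ the point $w_n:=L_n(\zeta_n)$ is defined and lies outside~$\Sigma$. So does the whole vertical ray below~$w_n$. Note that
\[
|w_n|=t_ne^{m_ny_n},\qquad \xi_n:=\frac{\Re w_n}{t_n}=e^{m_ny_n}\sin(m_nx_n)\to e^{\mu s}\sin\beta.
\]

\smallskip\noindent\textit{Case 1: $\beta<\pi/2$.}
Take $s>0$ with $e^{\mu s}\sin\beta<1$. For large~$n$, the ray meets the circle $|w|=t_n$ in the upper half-plane, so $a_n(0)\le m_n^{-1}\arcsin\xi_n$. If $\mu=0$, this bound tends to~$\lambda$. If $\mu>0$, it tends to $\mu^{-1}\arcsin(e^{\mu s}\sin\beta)$, which approaches $\lambda$ as $s\to0^+$.

\smallskip\noindent\textit{Case 2: $\pi/2\le\beta<\pi$.}
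Now $\mu>0$. Take $s<0$. The ray starts inside the circle $|w|=t_n$ and leaves it in the lower half-plane. Hence $a_n(0)\le m_n^{-1}(\pi-\arcsin\xi_n)$. Letting $n\to\infty$ and then $s\to0^-$, we get $\limsup a_n(0)\le\beta/\mu=\lambda$.
\end{proof}

\section{Main results}\label{S_main}

Throughout this section, $(\varphi_t)$ is a non-elliptic semigroup with Denjoy--Wolff point~$\tau$ and Koenigs function~$h$, and $\Omega=h(\D)$ is normalized. Recall that for zero hyperbolic step, $I(\Omega)$ is the slope set of every trajectory. The length of an interval $I$ is denoted by~$|I|$.

\begin{theorem}\label{TH_main}
Let $I:=I(\Omega)$, and let $J$ be the cluster set of $\Theta(t)$ as $t\to+\infty$. Then:
\begin{itemize}
\item[(A)] $I\subset J$;
\item[(B)] $|J|\le550\,|I|\log(35/|I|)$, where the right-hand side is $0$ if $|I|=0$.
\end{itemize}
In particular, the slope is definite if and only if $\kappa^-(t)/\kappa^+(t)$ has a limit in $[0,+\infty]$, and for every $\theta\in[-\pi/2,\pi/2]$,
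\[
I(\Omega)=\{\theta\}\quad\Longleftrightarrow\quad\lim_{t\to+\infty}\frac\pi2\,\frac{\kappa^-(t)-\kappa^+(t)}{\kappa^-(t)+\kappa^+(t)}=\theta.
\]
\end{theorem}

The proof uses two facts about harmonic functions.

\begin{remark}\label{RM_PL}
Let $v$ be bounded and subharmonic in a half-strip $\{a<\Re\zeta<b,\ \Im\zeta>Y\}$, and suppose that $\limsup v\le m$ at every point of the two open vertical sides. Then $\limsup_{\Im\zeta\to+\infty}v(\zeta)\le m$. Indeed, by the extended maximum principle \cite[Sect.\,3.6]{Ran}, $v-m$ is at most a constant times the harmonic measure of the bottom side.
\end{remark}

\begin{lemma}\label{LM_grad}
Let $v$ be harmonic in $\D$ and $0<\eps\le M$. If $|v|\le M$ in $\D$ and $|v|\le\eps$ in one of the half-disks $\{z\in\D:\pm\Re z>0\}$, then $|\nabla v(0)|\le16e\,\eps\log(eM/\eps)$.
\end{lemma}

\begin{proof}
We may assume that the half-disk is the right one. Put $L:=\log(eM/\eps)\ge1$ and $r:=1/(8L)$. The function $f:=v_x-iv_y$ is holomorphic. At the centre of a disk of radius $\rho$ in which $|v|\le K$, we have $|f|\le2K/\rho$. Therefore
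\[
|f|\le16\eps L\ \text{ on }|z-\tfrac14|=\tfrac14-r,\qquad |f|\le8M\ \text{ on }|z-\tfrac14|=\tfrac12.
\]
Hadamard's three circles theorem gives $|f(0)|\le(16\eps L)^{1-s}(8M)^s$, where
\[
s=\frac{-\log(1-4r)}{\log2-\log(1-4r)}\le\frac{-\log(1-4r)}{\log 2}\le8r=\frac1L.
\]
Hence $|f(0)|\le16\eps L\,(M/\eps)^{1/L}\le16e\,\eps L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
Since $\Theta$ is continuous, $J$ is a closed subinterval of $[-\pi/2,\pi/2]$. By Lemma~\ref{LM_slope}, $I$ is the cluster set of $u(it)$.

\smallskip\noindent\textit{Proof of (A).}
We show that $\max I\le\max J$. We may assume that $\max J<\pi/2$. Fix $c\in(\max J,\pi/2)$ and choose $T$ so that $\Theta(t)\le c$ for $t\ge T$. Let $W$ be the bounded continuous function in $\Omega$ that equals $W_c^\pm$ in~$\Omega^\pm$. Its distributional Laplacian is carried by the ray $\{it:t>0\}$, and its density with respect to length is the jump~\eqref{EQ_jump}. This density is non-negative for $t\ge T$. So $W$ is subharmonic in $\Omega\setminus\{it:0<t\le T\}$.

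Since $\Im F_\Omega(it)$ is bounded above for $0<t\le T$, the function $W\circ F_\Omega^{-1}$ is subharmonic in some half-strip $\{\zeta\in S:\Im\zeta>Y\}$. By Proposition~\ref{PR_jump}\,(A), it tends to $0$ on the vertical sides. Remark~\ref{RM_PL} now gives
\[
\limsup_{t\to+\infty}\,\big(u(it)-c\big)=\limsup_{t\to+\infty}W(it)\le0.
\]
Letting $c\to\max J$, we obtain $\max I\le\max J$. The same argument, applied to $-W$ with $c<\min J$, gives $\min I\ge\min J$.

\smallskip\noindent\textit{Proof of (B).}
Let $c$ be the midpoint of $I$ and fix $\eps\in(|I|/2,2\pi]$. Consider the bounded harmonic function $W_c^\pm\circ F_{\Sigma^\pm}^{-1}$ in the strip~$S^\pm$. By Proposition~\ref{PR_jump}, its boundary values are $0$ on the outer edge and $u(it)-c$ at the point $F_{\Sigma^\pm}(it)$ of the imaginary axis. Also, $\limsup_{t\to+\infty}|u(it)-c|<\eps$. Applying Remark~\ref{RM_PL} to this function and to its negative, we find $Y$ such that
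\begin{equation}\label{EQ_small}
|W_c^\pm(w)|\le\eps\qquad\text{whenever }w\in\Omega^\pm\text{ and }\Im F_{\Sigma^\pm}(w)>Y.
\end{equation}

Put $d(t):=\dist(it,\partial\Omega)=\min\{\delta^-(t),\delta^+(t)\}$, and let $B_t$ be the disk with centre $it$ and radius $d(t)/2$. The concentric disk of radius $d(t)$ lies in $\Omega\cap\Sigma^-\cap\Sigma^+$. Hence both functions $W_c^\pm$ are harmonic and bounded by $2\pi$ in the whole of~$B_t$. Moreover, $F_{\Sigma^\pm}(B_t)$ stays within a fixed hyperbolic distance of $F_{\Sigma^\pm}(it)$ in~$S$. Thus, by~\eqref{EQ_small}, for all large $t$ we have $|W_c^\pm|\le\eps$ in the half-disk $B_t\cap\Omega^\pm$. Lemma~\ref{LM_grad} yields
\[
|\partial_xW_c^\pm(it)|\le\frac{32e\,\eps}{d(t)}\,\log\frac{2\pi e}\eps.
\]
By~\eqref{EQ_delta}, $1/R^-(t)+1/R^+(t)\ge1/(4d(t))$. Inserting both estimates in~\eqref{EQ_jump}, we get
\[
|\Theta(t)-c|\le64\pi e\,\eps\log\frac{2\pi e}\eps\qquad\text{for all large }t.
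\]
Let $\eps\to|I|/2$. Then $|J|\le64\pi e\,|I|\log(4\pi e/|I|)$, which implies~(B).

\smallskip
Finally, if $J=\{\theta\}$, then $I=\{\theta\}$ by~(A). If $I=\{\theta\}$, then $J$ is a point by~(B), and this point is $\theta$ by~(A).
\end{proof}

\begin{remark}
In view of~\eqref{EQ_delta}, the cases $\theta=\pm\pi/2$ recover, for whole trajectories, the description of tangential convergence in~\cite{BCDGZ}. Part~(A) also gives explicit bounds: if $\limsup_{t\to+\infty}\delta^-(t)/\delta^+(t)\le K$, then $\max I(\Omega)\le\frac\pi2\frac{4K-1}{4K+1}$.
\end{remark}

Next we describe the shape of the planar domains that produce a given non-tangential slope.

\begin{theorem}\label{TH_mirror}
The following statements hold.
\begin{itemize}
\item[(A)] $I(\Omega)=\{0\}$ if and only if $\Omega\sim\Omega^*$, that is, if and only if for every $\eps\in(0,1)$ the mirror image of the core $\Omega(t,\eps)$ lies in $\Omega$ for all large~$t$.
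\item[(B)] Let $\theta\in[0,\pi/2)$ and $q:=(\pi-2\theta)/(\pi+2\theta)$. Then $I(\Omega)=\{\theta\}$ if and only if $\Sigma^+\sim(\Sigma^-)_q$, and $I(\Omega)=\{-\theta\}$ if and only if $\Sigma^-\sim(\Sigma^+)_q$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Proof of (A).}
We have $R_{\Omega^*}=R_\Omega$ and $g_{\Omega^*,t}(z)=-\overline{g_{\Omega,t}(-\overline z)}$. By Proposition~\ref{PR_equal}, $\Omega\sim\Omega^*$ if and only if
\begin{equation}\label{EQ_gsym}
g(-\overline z)=-\overline{g(z)},\qquad z\in\D,
\end{equation}
for every limit $g$ of a sequence $g_n:=g_{\Omega,t_n}$ with $t_n\to+\infty$. Fix such a sequence and put $R_n:=R_\Omega(t_n)$.

Suppose that $I(\Omega)=\{0\}$. The functions $\psi_n:=F_\Omega\circ f_{\Omega,t_n}-i\Im F_\Omega(it_n)$ map $\D$ conformally onto~$S$, and $\psi_n(0)=u(it_n)\to0$. A subsequence converges to a conformal map $\psi$ of $\D$ onto $S$ with $\psi(0)=0$. For $|y|<1/8$,
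\[
\Re\psi\big(g^{-1}(iy)\big)=\lim_{n\to\infty}u\big(i(t_n+R_ny)\big)=0.
\]
So $g^{-1}$ maps a segment of $i\R$ around $0$ into the diameter $\psi^{-1}(i\R)$ of~$\D$. Since $g'(0)=1$, this is the vertical diameter, and \eqref{EQ_gsym} follows from the identity theorem.

Conversely, suppose that $\Omega\sim\Omega^*$. Put $C(z):=(\tau+z)/(\tau-z)$ and $\gamma(t):=C(h^{-1}(it))$. By Julia's lemma, $\Re\gamma$ is non-decreasing. The functions
\[
M_n:=\frac{C\circ h^{-1}\circ f_{\Omega,t_n}-i\Im\gamma(t_n)}{\Re\gamma(t_n)}
\]
are M\"obius maps of $\D$ onto the right half-plane with $M_n(0)=1$. We may assume that they converge to a map $M$ of the same kind. Each domain $g_n(\D)$ contains the disk $\frac14\D$ and all its upward translates; hence so does $g(\D)$. By~\eqref{EQ_gsym}, $g^{-1}$ maps $\{iy:y\ge0\}$ onto the radius $[0,i)$. For $y\ge0$,
\begin{equation}\label{EQ_Mn}
M_n\big(g_n^{-1}(iy)\big)=\frac{\gamma(t_n+R_ny)-i\Im\gamma(t_n)}{\Re\gamma(t_n)}
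\end{equation}
has real part at least~$1$. Thus $\Re M\ge1$ on $[0,i)$. This forces $M(i)=\infty$, i.e., $M(z)=(i+z)/(i-z)$. Differentiating~\eqref{EQ_Mn} at $y=0$, we obtain
\[
R_n\gamma'(t_n)/\Re\gamma(t_n)=iM_n'(0)\to2.
\]
Every sequence tending to $+\infty$ has a subsequence to which this applies, so $\Arg\gamma'(t)\to0$ as $t\to+\infty$. Since $\gamma(t)\to\infty$, integration gives $\Arg\gamma(t)\to0$. This means that $I(\Omega)=\{0\}$.

\smallskip\noindent\textit{Proof of (B).}
By Theorem~\ref{TH_main}, $I(\Omega)=\{\theta\}$ if and only if $R^+(t)/R^-(t)\to q$. By Lemma~\ref{LM_narrow} and Proposition~\ref{PR_equal}, this is equivalent to $\Sigma^+\sim(\Sigma^-)_q$. The case of $-\theta$ is analogous.
\end{proof}

\begin{remark}\label{RM_universal}
A definite slope $\theta\in[0,\pi/2)$ puts no restriction at all on the left half of the planar domain: for every symmetric normalized domain~$A$, we have $I([A\,|\,A_q])=\{\theta\}$. By~(B), the right half is then determined up to asymptotic equality. For $\theta>0$, the right half of $A_q$ is bounded by a level curve of a harmonic measure in the right half of~$A$. In this sense, any criterion for a slope $\theta\in(0,\pi/2)$ has to locate, asymptotically, the level curves of harmonic measure in a half of an arbitrary domain starlike at infinity.
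\end{remark}

We now return to the angular extents. Put
\[
\eta(t):=\frac{\alpha^-(t)-\alpha^+(t)}{\alpha^-(t)+\alpha^+(t)}.
\]

\begin{theorem}\label{TH_slow}
The following statements hold.
\begin{itemize}
\item[(A)] Suppose that at least one of the functions $\alpha^-$, $\alpha^+$ varies slowly. Then for every $\theta\in[-\pi/2,\pi/2]$, $I(\Omega)=\{\theta\}$ if and only if $\frac\pi2\eta(t)\to\theta$ as $t\to+\infty$.
\item[(B)] If both functions vary slowly, then
\[
\Arg\big(1-\overline\tau h^{-1}(it)\big)-\tfrac\pi2\eta(t)\to0\qquad\text{as }t\to+\infty.
\]
In particular, $I(\Omega)$ is the cluster set of $\frac\pi2\eta(t)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Proof of (A).}
Suppose, for instance, that $\alpha^+$ varies slowly, and apply Proposition~\ref{PR_slow} with $m:=\alpha^+$. For the right half it gives $\kappa^+/\alpha^+\to1$. For the left half it then shows that $\alpha^-/\alpha^+\to\lambda\in[0,+\infty]$ if and only if $\kappa^-/\kappa^+\to\lambda$. It remains to use Theorem~\ref{TH_main}.

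\smallskip\noindent\textit{Proof of (B).}
By Lemma~\ref{LM_slope}, it suffices to show that $u(it_n)-\frac\pi2\eta(t_n)\to0$ along a subsequence of any given sequence $t_n\to+\infty$. Replacing $\Omega$ by $\Omega^*$ changes the signs of both terms. So we may assume that $\alpha^-(t_n)/\alpha^+(t_n)\to\lambda\in[1,+\infty]$.

Use~\eqref{EQ_Ln} with $m_n:=\alpha^+(t_n)$. Since $m_n=O(\alpha^-(t_n))$, slow variation gives $a_n^+\to1$ and $a_n^-\to\lambda$ locally uniformly. Hence $L_n^{-1}(\Omega)$ eventually contains every compact subset of $V:=\{x+iy:-\lambda<x<1\}$. Passing to a subsequence, we may assume that $u\circ L_n$ converges in $V$ to a harmonic function $v$ with $|v|\le\pi/2$.

By Proposition~\ref{PR_jump} and the extended maximum principle in~$S^\pm$, we have $W^+_{-\pi/2}\ge0$ in $\Omega^+$ and $W^-_{\pi/2}\le0$ in~$\Omega^-$. That is,
\begin{equation}\label{EQ_barriers}
u\ge-\tfrac\pi2+2u^+\ \text{ in }\Omega^+,\qquad u\le\tfrac\pi2+2u^-\ \text{ in }\Omega^-.
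\end{equation}
The function $F_{\Sigma^+}\circ L_n-F_{\Sigma^+}(it_n)$ maps $G_n^+$ conformally onto~$S$, fixes~$0$ and has positive derivative there. By~\eqref{EQ_strip} and the kernel theorem, it converges to $\pi\zeta/2$ in~$V_1$. So \eqref{EQ_barriers} gives $v(x+iy)\ge-\pi/2+\pi x$ for $0<x<1$. Thus $v$ has boundary value $\pi/2$ on the line $x=1$.

If $\lambda=\infty$, then $V$ is a half-plane, and $v\equiv\pi/2$. If $\lambda<\infty$, we find in the same way that $v(x+iy)\le\pi/2+\pi x/\lambda$ for $-\lambda<x<0$. Then $v$ has boundary value $-\pi/2$ on the line $x=-\lambda$, so it is an affine function of~$x$, and $v(0)=\frac\pi2\frac{\lambda-1}{\lambda+1}$. In both cases, $\lim u(it_n)=v(0)=\lim\frac\pi2\eta(t_n)$.
\end{proof}

Part~(A) contains Theorem~\ref{TH_CDG}, together with the following converse.

\begin{corollary}
Suppose that one of the angular extents has a positive limit at $+\infty$. Then the slope is definite if and only if the other one has a limit.
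\end{corollary}

\begin{corollary}\label{CR_convex}
Suppose that $\Omega$ is convex or, more generally, that $sw\in\Omega$ for all $w\in\Omega$ and $s\in(0,1]$. Then $I(\Omega)$ is the cluster set of $\frac\pi2\eta(t)$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
Let $\alpha$ be either of the angular extents. By Theorem~\ref{TH_slow}\,(B), it is enough to check that $\alpha$ varies slowly. By hypothesis it is non-increasing, so we may assume that $\alpha(t)\to0$. Since $\Omega$ is starlike at infinity, $t\sin\alpha(t)$ is non-decreasing for large~$t$. Therefore
\[
t/t'\le\sin\alpha(t')/\sin\alpha(t)\le1\qquad\text{for large $t$ and all }t'\ge t.
\]
The claim follows, because $e^{y\alpha(t)}\to1$ locally uniformly in~$y$.
\end{proof}

\section{Examples}\label{S_ex}

None of the planar domains below lies in a vertical half-plane. So the corresponding semigroups are of zero hyperbolic step, and $I(\Omega)$ is the slope set of all their trajectories.

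\begin{example}
Let $k>1$ and $a,b>0$. Let $\Omega$ be the region above the graph of the function equal to $a|x|^k$ for $x\le0$ and to $bx^k$ for $x\ge0$. Both angular extents tend to zero, so Theorem~\ref{TH_CDG} does not apply. However, $\Omega$ is convex and $\alpha^-/\alpha^+\to(b/a)^{1/k}$. By Corollary~\ref{CR_convex},
\[
I(\Omega)=\Big\{\frac\pi2\,\frac{b^{1/k}-a^{1/k}}{b^{1/k}+a^{1/k}}\Big\}.
\]
\end{example}

The next example shows that no condition on the four functions $\alpha^\pm$, $\delta^\pm$ can characterize definite slopes.

\begin{example}\label{EX_same}
For every $\theta\in(-\pi/2,\pi/2)$ there are normalized domains $\Omega_1$ and $\Omega_2$ with the same functions $\alpha^-,\alpha^+,\delta^-,\delta^+$, such that $I(\Omega_1)=\{\theta\}$ and $I(\Omega_2)$ is a non-degenerate interval. For $\theta=0$ one has, in addition, $\alpha^-\equiv\alpha^+$ and $\delta^-\equiv\delta^+$.
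\end{example}

\begin{proof}
By symmetry, let $\theta\ge0$, and let $q$ be as in Theorem~\ref{TH_mirror}. Put
\begin{gather*}
A:=\C\setminus\Big(\{iy:y\le0\}\cup\bigcup_{n\in\mathbb Z}\{\pm2^n+iy:\ y\le2^{n+1}\}\Big),\\
X:=\bigcup_{j\ge1}\big[2^{4^j},2^{2\cdot4^j}\big],\qquad B:=A\setminus\{x+iy:\ |x|\in X,\ y\le0\}.
\end{gather*}
Define $\Omega_1:=[A\,|\,A_q]$ and $\Omega_2:=[B\,|\,A_q]$. Since $2A=A$ and $2A_q=A_q$, both domains contain a sector around the positive imaginary axis. By Remark~\ref{RM_universal}, $I(\Omega_1)=\{\theta\}$.

The two domains have the same right half, and they coincide in the open upper half-plane~$H$. If $2^n\le t\le2^{n+1}$, the circle $|w|=t$ meets the slit with real part $-2^n$ in~$\overline H$. Hence the functions $\alpha^-$ agree. So do the functions $\delta^-$, because points outside $H$ are at distance at least $t$ from~$it$.

Let $t_j:=2^{3\cdot4^j/2}$ and $t_j':=2^{3\cdot4^j}$. With respect to the point~$i$, we have $B/t_j\to A\cap H$ and $B/t'_j\to A$. Therefore
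\[
\frac{R_B(t_j)}{R_A(t_j)}\to\frac{R(A\cap H,i)}{R(A,i)}<1,\qquad \frac{R_B(t'_j)}{R_A(t'_j)}\to1.
\]
For $\Omega_2$, the ratio $\kappa^-/\kappa^+=R_B/(qR_A)$ thus has no limit. By Theorem~\ref{TH_main}, the slope is not definite.
\end{proof}

The last two examples use the following construction. Let $b^\pm:\R\to(0,\pi)$ be periodic $C^1$ functions with $|(b^\pm)'|<\sin b^\pm$, and put
\[
\Omega(b^-,b^+):=E\big(\{x+iy:\ -b^-(y)<x<b^+(y)\}\big).
\]
Since $e^y\sin b^\pm(y)$ increases from $0$ to $+\infty$, this is the region above the graph of a continuous function on~$\R$. It is a normalized domain with $\alpha^\pm(e^y)=b^\pm(y)$.

The harmonic function $\frac2\pi u^\pm\circ E$ in $\{|x|<b^\pm(y)\}$ is odd in~$x$ and equals $1$ on the curve $x=b^\pm(y)$. By~\eqref{EQ_Fprime}, its $x$-derivative at $iy$ is $1/\kappa^\pm(e^y)$. Let $v$ be another bounded harmonic function in that domain, odd in~$x$, continuous up to the boundary, and with $|v-1|\le\sigma$ on the same curve. The extended maximum principle and the interior gradient estimate give
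\begin{equation}\label{EQ_approx}
\big|1/\kappa^\pm(e^y)-\partial_xv(iy)\big|\le2\sigma/\min b^\pm.
\end{equation}

\begin{example}
Without slow variation, the existence of $\lim\alpha^-/\alpha^+$ is neither sufficient nor necessary for a definite slope, even for small perturbations of a sector.
\end{example}

\begin{proof}
Let $a\in(0,\pi)$ and $b_a(y):=a(1+\eps\cos y)$, with $\eps>0$ small. The harmonic function
\[
v_a(x+iy):=\frac xa-\eps\,\frac{\sinh x}{\sinh a}\cos y
\]
equals $1+O(\eps^2)$ on the curve $x=b_a(y)$.

Take distinct $a^-,a^+\in(0,\pi)$ and $\Omega:=\Omega(b_{a^-},b_{a^+})$. Then $\alpha^-/\alpha^+\equiv a^-/a^+$, whereas by~\eqref{EQ_approx},
\[
\frac{\kappa^-(e^y)}{\kappa^+(e^y)}=\frac{a^-}{a^+}\Big(1+\eps\Big(\frac{a^-}{\sinh a^-}-\frac{a^+}{\sinh a^+}\Big)\cos y+O(\eps^2)\Big)
\]
uniformly in~$y$. The function $a/\sinh a$ is strictly decreasing, so for small $\eps$ this ratio has no limit. By Theorem~\ref{TH_main}, the slope is not definite.

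Now take $A:=\Omega(b_a,b_a)$, $q\in(0,1)$ and $\Omega:=[A\,|\,A_q]$. The slope is definite by Remark~\ref{RM_universal}. The number $x=\alpha^+(e^y)$ satisfies $v_a(x+iy)=q+O(\eps^2)$. Hence
\[
\frac{\alpha^+(e^y)}{\alpha^-(e^y)}=q+\eps\Big(\frac{\sinh qa}{\sinh a}-q\Big)\cos y+O(\eps^2),
\]
which has no limit for small~$\eps$, because $\sinh qa<q\sinh a$.
\end{proof}

Finally, we show that the inclusion in Theorem~\ref{TH_main}\,(A) can be strict, and that the logarithm in~(B) is needed.

\begin{example}
There is a sequence of normalized domains for which $0<|I|\to0$ and
\[
|J|=\big(\tfrac\pi4+o(1)\big)\,|I|\log(1/|I|).
\]
\end{example}

\begin{proof}
For a large integer~$k$, put $\eps:=e^{-2k}$ and $U(x+iy):=x+\eps e^{kx}\cos ky$. In the strip $|x|\le7/4$, the second term and its gradient are bounded by $ke^{-k/4}$. So in this strip the level sets $U=\pm\pi/2$ are curves $x=\pm b^\pm(y)$, where the functions $b^\pm$ are periodic and tend to $\pi/2$ in $C^1$ as $k\to\infty$. Let $\Omega:=\Omega(b^-,b^+)$. The bounded harmonic functions $u\circ E$ and $U$ have the same boundary values, so they coincide. By Lemma~\ref{LM_slope}, $I=[-\eps,\eps]$.

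Apply~\eqref{EQ_approx} with $v:=\frac2\pi(x+2\eps\sinh kx\cos ky)$ for the right half, and with $v:=\frac2\pi x$ for the left half. In both cases one can take $\sigma=\eps$. With absolute implied constants, we obtain
\[
\frac1{\kappa^+(e^y)}=\frac2\pi\big(1+2k\eps\cos ky\big)+O(\eps),\qquad\frac1{\kappa^-(e^y)}=\frac2\pi+O(\eps).
\]
Therefore $\Theta(e^y)=\frac\pi2k\eps\cos ky+O(\eps)$ and $|J|=\pi k\eps+O(\eps)$. Since $|I|=2\eps$ and $k=\frac12\log(1/\eps)$, the assertion follows.
\end{proof}

\end{document}
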